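\documentclass{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\btr}{\operatorname{Tr}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A non-abelian 14-parameter integrable map in $\R^{3k^2+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the second iterate of the 8-parameter map in $\R^4$ of Quispel, McLaren and van der Kamp to a 14-parameter birational map in $\R^{3k^2+1}$, for every $k\ge1$, by letting its variables be $k\times k$ matrices. For generic parameters the map has a Lax pair. Its reduction by the scaling symmetry is Liouville integrable, and is a translation on the Jacobians of curves of genus $k(k-1)/2+1$.
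\end{abstract}

\section{Introduction}

Explicit integrable maps with many free parameters are scarce, and the known ones organise much of the theory of discrete integrable systems \cite{HJN}. In the plane this role is played by the QRT map \cite{QRT}. In higher dimensions, a productive source of examples has been the discretisation of polynomial differential equations by formulas that are linear in the newest iterate. For quadratic vector fields this is the method of Kahan, Hirota and Kimura, which gives integrable maps in many cases \cite{HK,PPS}, including families of arbitrary dimension \cite{PS}.

\medskip\noindent For cubic vector fields the corresponding method is polarisation \cite{CMMOQ,HQ}. Applied to Hamiltonian systems, it gives an invariant measure and one or two conserved quantities in any dimension \cite{CMMOQ,MMQ,Suris,GS}. This suffices for integrability only in low dimension. The integrable examples of this kind that we know of have dimension two or four \cite{CMMOQ,HQ,MMQ,QMK}, and the largest family among them is the 8-parameter map in $\R^4$ of Quispel, McLaren and van der Kamp \cite{QMK}.

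\medskip\noindent In this Letter we show that their map is the first member of an infinite sequence. We replace its variables by $k\times k$ matrices and order all products by time. The 2-integral becomes a matrix, and the points where it is a multiple of the identity form an invariant variety, birational to $\R^{3k^2+1}$. On this variety, modulo scaling, we prove Liouville integrability for every $k$ and generic parameters, and we linearise the dynamics on Jacobians. The number of degrees of freedom is $k(k-1)/2+1$. All of this holds in a family with 14 parameters.

\medskip\noindent Several of our tools come from earlier work. The 2-integral is derived by the pairing argument of Suris \cite{Suris}. Lax equations of the form $P'Q=Q'P$ were used by Kimura for the discrete Euler top \cite{Kimura}, cf.\ also \cite{Gubbiotti}. Matrix-valued tops in continuous time, which also require constraints, were studied by Levin, Olshanetsky and Zotov \cite{LOZ}. The passage from Lax matrices to line bundles follows the classical pattern, as in \cite{Beauville}. Our Poisson bracket is of the type carried by moduli of sheaves on a Poisson surface \cite{Bottacin}, and Rains \cite{Rains} has studied such moduli spaces on rational surfaces as integrable systems. We prove directly what we need from these last three sources.

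\medskip\noindent Section 2 recalls the map of \cite{QMK}. Section 3 constructs the new map and ends with the Theorem.

\section{What was known before}

The starting point of \cite{QMK} is the Hamiltonian
\begin{equation}
H=aq^4+4bq^3p+6cq^2p^2+4dqp^3+ep^4+\tfrac12\rho q^2+\sigma qp+\tfrac12\tau p^2 .
\end{equation}
With $x=(q,p)$, write Hamilton's equations as $\dot x=f_3(x)+f_1(x)$, with $f_3$ cubic and $f_1$ linear. Let $F_3$ be the symmetric trilinear map with $F_3(x,x,x)=f_3(x)$. The 8-parameter map with step size $h$ is
\begin{equation}\label{old}
\frac{x_{n+2}-x_n}{2h}=F_3(x_n,x_{n+1},x_{n+2})+f_1\Big(\frac{x_n+x_{n+2}}2\Big).
\end{equation}
The 5-parameter case $f_1=0$ had been treated in \cite{CMMOQ}.

\medskip\noindent Using symbolic computation, the authors of \cite{QMK} found an invariant measure for (\ref{old}), and showed that
\begin{equation}\label{In}
I_n=h\rho\,q_{n+1}q_n+(h\sigma-1)\,p_{n+1}q_n+(h\sigma+1)\,q_{n+1}p_n+h\tau\,p_{n+1}p_n
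\end{equation}
satisfies $I_{n+2}=I_n$. The measure and the 2-integrals $I_0,I_1$ are unchanged by the scaling $x_n\mapsto t^{(-1)^n}x_n$. Modulo scaling, the second iterate is therefore a measure-preserving map in three dimensions with two integrals. This is the sense in which (\ref{old}) is integrable. We too shall pass to the quotient by scaling, but in higher dimension many more integrals have to be found.

\section{A non-abelian 14-parameter integrable map in $\R^{3k^2+1}$}

\subsection{The recurrence}

From now on $x_n^1=q_n$ and $x_n^2=p_n$ are $k\times k$ matrices. Repeated indices $i,j,l,m\in\{1,2\}$ are summed. Let $T_{ijlm}$ be invariant under cyclic permutations of its indices, with
\[
T_{1111}=a,\quad T_{1112}=b,\quad T_{1122}=c,\quad T_{1212}=\tilde c,\quad T_{1222}=d,\quad T_{2222}=e,
\]
and put
\[
\gamma=\omega+hR,\qquad \omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=\begin{pmatrix}\rho&\sigma\\ \sigma&\tau\end{pmatrix}.
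\]
We assume $h\ne0$ and $\det\gamma\neq0$, and consider the 9-parameter recurrence
\begin{equation}\label{rec}
\gamma_{im}\,x^i_{n+2}+\gamma_{ml}\,x^l_n+8h\,T_{ijlm}\,x^i_{n+2}\,x^j_{n+1}\,x^l_n=0,\qquad m=1,2 .
\end{equation}
For $k=1$ and $\tilde c=c$, the equations with $m=2$ and $m=1$ are the $q$- and $p$-components of (\ref{old}).

\medskip\noindent Multiply (\ref{rec}) on the left by $x^m_{n+3}$, and multiply its shift $n\to n+1$ on the right by $x^m_n$. By cyclic symmetry the two quartic terms agree, and so do the terms $\gamma_{ml}x^m_{n+3}x^l_n$. Subtracting, we find that the matrix
\[
I_n=\gamma_{ij}\,x^j_{n+1}x^i_n
\]
satisfies $I_{n+2}=I_n$. This is (\ref{In}), with the factors in the order written there.

\subsection{Fourteen parameters}

We regard a $2k\times2k$ matrix as an element of $\Mat_2\otimes\Mat_k$. Matrices of size $2$, and linear operators on $\Mat_2$, act on the first factor. Matrices of size $k$ act on the second. We write $\btr S=S_{11}+S_{22}\in\Mat_k$ for the sum of the diagonal blocks, and $\trace$ for the usual trace.

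\medskip\noindent Let $B$ be an invertible $2\times2$ matrix. Let $K$ be an operator on $\Mat_2$ that is self-adjoint for the form $\trace(SS')$, that is,
\[
K[S]_{im}=K_{ijlm}S_{jl},\qquad K_{ijlm}=K_{lmij}.
\]
Together they contain $4+10$ parameters. For a block row $x=(x^1,x^2)$ and a block column $y$ with blocks $y^1,y^2$, define $\Phi:(x,y)\mapsto(x',y')$ by
\begin{equation}\label{Phi}
x'\,U(yx)=x,\qquad y'=U(y'x')\,y,\qquad\text{where}\quad U(S)=B-K[S].
\end{equation}

\noindent The second iterate of (\ref{rec}) is a special case. Take $x^i=x^i_n$ and $y^i=\Gamma_{ij}x^j_{n+1}$, and set
\begin{equation}\label{embed}
\Gamma=-\gamma^{\mathsf T}=\omega-hR,\qquad B=\gamma\,\Gamma^{-1},\qquad K[S]=-8h\,T[\Gamma^{-1}S]\,\Gamma^{-1},
\end{equation}
where $T[S]_{im}=T_{ijlm}S_{jl}$. Then the two equations in (\ref{Phi}) are (\ref{rec}) and its shift. The operator $K$ is self-adjoint because $T_{ijlm}=T_{lmij}$.

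\begin{lemma}\label{basic}
The map $\Phi$ is birational. It commutes with the action
\begin{equation}\label{scale}
(x,y)\mapsto(g_1xg_0^{-1},\,g_0yg_1^{-1})
\end{equation}
of the scaling group $\cG=\GL_k\times\GL_k$. It preserves the measure $dx\,dy/(\det U(yx))^k$ and the $k\times k$ matrices $I=\btr(Byx)$ and $J=x'y$. The matrices $S=yx$ and $S'=y'x'$ satisfy
\begin{equation}\label{exch}
S'\,U(S)=U(S')\,S .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $y$, the first equation in (\ref{Phi}) is a linear system for either of $x,x'$ in terms of the other. For fixed $x'$, the same holds for $y,y'$ in the second equation. All four systems are invertible near the origin, so $\Phi$ is birational and is invertible there. Equivariance holds because $U(g_0Sg_0^{-1})=g_0U(S)g_0^{-1}$.

Both sides of (\ref{exch}) equal $y'x$. Self-adjointness gives $\btr(S'K[S])=\btr(K[S']S)$, so applying $\btr$ to (\ref{exch}) gives $\btr(BS')=\btr(BS)$. Also $x''y'=x''U(S')y=x'y$.

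Let $W$ be the block matrix with blocks $W_{ml}=\delta_{ml}+K_{ijlm}x'^iy^j$. Differentiating the first equation at fixed $y$, and the second at fixed $x'$, gives
\[
dx'^i\,U(S)_{im}=W_{ml}\,dx^l,\qquad dy'^j\,W_{ji}=U(S')_{im}\,dy^m .
\]
The two Jacobian determinants are $(\det W/\det U(S))^k$ and $(\det U(S')/\det W)^k$. Their product is $(\det U(S')/\det U(S))^k$, as required.
\end{proof}

\noindent In the case (\ref{embed}) we have $I=I_n$ and $J=-I_{n+1}$. For $k=1$, (\ref{scale}) is the scaling of section 2.

\medskip\noindent For a number $\iota\ne0$, let $\cM_\iota$ be the level set on which $I$ is $\iota$ times the identity. The equation $B_{ij}y^jx^i=\iota$ is linear in $y$, of constant rank wherever it is solvable, so $\cM_\iota$ is irreducible. Solving for $y^2$ shows that $(x^1,x^2,y^1,\iota)$ are birational coordinates on the union of the $\cM_\iota$. This union comes arbitrarily close to the origin, where $\Phi$ is invertible. Hence $\Phi$ restricts to a birational map of the union, and of $\cM_\iota$ for generic $\iota$. \emph{This restriction is the map in $\R^{3k^2+1}$ of our title.} For $k=1$ the condition that $I$ be scalar is empty, and the space is $\R^4$.

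\medskip\noindent On $\cM_\iota$ we have $U(S)=N[S]$, where $N$ is the self-adjoint operator on $\Mat_2$ given by
\begin{equation}\label{N}
N[S]=\iota^{-1}\trace(BS)\,B-K[S].
\end{equation}
Equation (\ref{exch}) then takes the homogeneous form
\begin{equation}\label{hom}
S'\,N[S]=N[S']\,S .
\end{equation}

\noindent Notes:
\begin{enumerate}
\item We make no claim of integrability on the levels where $I$ is not scalar.
\item If $B=1+hB_1$ and $K=hK_1$, then (\ref{exch}) tends to the matrix top $\dot S=[S,K_1[S]-B_1]$ as $h\to0$, cf.\ \cite{LOZ}. In this limit the even and odd iterates of (\ref{rec}) follow two different curves.
\item As in \cite{QMK}, we count parameters before any reduction to normal form. The proof of Lemma \ref{generic} shows that a generic equation (\ref{hom}) already arises from the original eight parameters and $\iota$. The essential gain is in the dimension.
\item As in \cite{CMMOQ}, an orbit is recovered from its image modulo $\cG$ by a linear recurrence. If $\bar w_n$ are representatives and $\Phi(\bar w_n)=\kappa_n\bar w_{n+1}$ with $\kappa_n\in\cG$, then $g_n\bar w_n$ is an orbit when $g_{n+1}=g_n\kappa_n$. For $k>1$ this is a matrix recurrence, which we do not solve in closed form.
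\end{enumerate}

\noindent Three questions now arise. Does (\ref{hom}) have a Lax pair? Does the Lax pair give enough integrals? Do those integrals commute for an invariant Poisson bracket? We take them in turn. We work over $\C$, and `generic' means outside a proper algebraic subset.

\subsection{A Lax pair}

We first build a family of operators $N$ for which (\ref{hom}) has a Lax pair, and then show that it contains the generic operator (\ref{N}).

\medskip\noindent Our \emph{data} are three distinct numbers $\lambda_\alpha$, three distinct lines $\ell_\alpha\subset\C^2$, and a vector $\mub=(\mu_\alpha^\pm)\in\C^6$, where $\alpha=1,2,3$. Put $\pi_\alpha=\prod_{\beta\ne\alpha}(\lambda_\alpha-\lambda_\beta)^{-1}$. For a polynomial $f$ of degree at most two,
\begin{equation}\label{lagr}
\text{the coefficient of $\lambda^2$ in $f$ is}\quad \sum_\alpha\pi_\alpha f(\lambda_\alpha).
\end{equation}
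We multiply vectors in $\C^6$ componentwise, and write
\[
\langle z,w\rangle=\sum_\alpha\pi_\alpha(z_\alpha^+w_\alpha^++z_\alpha^-w_\alpha^-),\qquad \one=(1,\dots,1).
\]
Note that $\langle\one,\one\rangle=0$. We require the data to satisfy $\langle\mub,\one\rangle\neq0$.

\medskip\noindent Let $\mathcal A$ be the space of $2\times2$ matrices $M(\lambda)=\lambda M_\infty+M_0$ such that $M(\lambda_\alpha)\ell_\alpha\subset\ell_\alpha$ for each $\alpha$. Let $\chi(M)\in\C^6$ list the eigenvalues of $M(\lambda_\alpha)$ on $\ell_\alpha$ (sign $+$) and on $\C^2/\ell_\alpha$ (sign $-$). Let $n_\alpha$ be a non-zero nilpotent matrix with kernel $\ell_\alpha$. The three $n_\alpha$ form a basis of the traceless matrices.

\medskip\noindent By (\ref{lagr}), three matrices $M_\alpha$ are the values at the $\lambda_\alpha$ of an affine function of $\lambda$ exactly when $\sum\pi_\alpha M_\alpha=0$. If $M_\alpha$ preserves $\ell_\alpha$ and has eigenvalues $z^\pm_\alpha$, this sum has trace $\langle z,\one\rangle$. When the trace is zero, there is exactly one way to make the sum vanish by adding a multiple of $n_\alpha$ to each $M_\alpha$. Hence $\chi$ is an isomorphism from $\mathcal A$ onto the hyperplane $\langle z,\one\rangle=0$.

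\medskip\noindent A constant matrix that preserves three lines is scalar. So $M\mapsto M_\infty$ maps the five-dimensional space $\mathcal A$ onto $\Mat_2$, and its kernel consists of the constant scalars. Adding such a scalar to $P\in\mathcal A$ adds a multiple of $\one$ to $\chi(P)$, and exactly one choice gives $\langle\mub\chi(P),\one\rangle=0$. Thus each $S\in\Mat_2$ determines a unique pair $P,Q\in\mathcal A$ with
\begin{equation}\label{PQ}
P_\infty=S,\qquad \chi(Q)=\mub\,\chi(P).
\end{equation}
Define the \emph{operator of the data} by $N[S]=Q_\infty$. Applying (\ref{lagr}) to $\trace(P'Q)$ gives $\trace(S'N[S])=\langle\chi(P'),\mub\chi(P)\rangle$, so $N$ is self-adjoint.

\medskip\noindent The pair $(P,Q)$ is linear in $S$, so it is defined for $2k\times2k$ matrices $S$ as well. The pairs obtained are exactly the pairs of affine functions of $\lambda$ with the following property:
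\begin{equation}\label{tri}
\begin{gathered}
P(\lambda_\alpha)\text{ and }Q(\lambda_\alpha)\text{ preserve }\ell_\alpha\otimes\C^k,\\
Q(\lambda_\alpha)=\mu_\alpha^+P(\lambda_\alpha)\text{ on this subspace},\qquad Q(\lambda_\alpha)=\mu_\alpha^-P(\lambda_\alpha)\text{ on the quotient.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lax}
Let $N$ be the operator of some data, and let $(P,Q)$ and $(P',Q')$ belong to the $2k\times2k$ matrices $S$ and $S'$. Then (\ref{hom}) is equivalent to
\begin{equation}\label{laxeq}
P'(\lambda)\,Q(\lambda)=Q'(\lambda)\,P(\lambda)\qquad\text{for all }\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The difference $D=P'Q-Q'P$ has degree at most two, and its coefficient of $\lambda^2$ is $S'N[S]-N[S']S$. By (\ref{tri}), $D(\lambda_\alpha)$ is block triangular with zero diagonal blocks. So $D(\lambda_\alpha)=n_\alpha\otimes r_\alpha$ for some $r_\alpha\in\Mat_k$. If (\ref{hom}) holds, then (\ref{lagr}) gives $\sum\pi_\alpha n_\alpha\otimes r_\alpha=0$. All $r_\alpha$ then vanish, and $D=0$. The converse is clear.
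\end{proof}

\noindent Call the data \emph{admissible} if the seven points
\begin{equation}\label{seven}
(\lambda_\alpha,\mu_\alpha^\pm),\qquad(\infty,\infty)
\end{equation}
of $\PP^1\times\PP^1$ are distinct and lie on a smooth curve of bidegree $(2,2)$.

\begin{lemma}\label{generic}
For generic $(B,K,\iota)$, the operator (\ref{N}) is the operator of admissible data. In the case (\ref{embed}) the same holds for generic values of $\iota$ and the nine parameters, and also for generic values of $\iota$ and the eight parameters with $\tilde c=c$.
\end{lemma}

\begin{proof}
\emph{Step 1: generic data are admissible.} Take a smooth biquadratic curve through $(\infty,\infty)$ and intersect it with three general vertical lines. Biquadratic forms cut out a complete linear series of degree 8 on this elliptic curve, so by Riemann--Roch the seven points impose independent conditions on them. Hence all nearby configurations (\ref{seven}) also lie on smooth biquadratic curves.

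\emph{Step 2: a generic self-adjoint operator comes from data.} Let $M\in\mathcal A$ have $M_\infty=S$, and put $z=\chi(M)$. Then $\chi(P)=z-\one\langle\mub,z\rangle/\langle\mub,\one\rangle$, and so
\[
\trace(SN[S])=\langle z,\mub z\rangle-\langle\mub,z\rangle^2/\langle\mub,\one\rangle .
\]
Choose $M$ with $\trace M_0=0$. Then $z_\alpha^\pm=s\lambda_\alpha\pm\theta_\alpha$, where $s=\frac12\trace S$, and $\frac12\trace S^2=s^2+\sum\pi_\alpha\theta_\alpha^2$. The $\sqrt{\pi_\alpha}\,\theta_\alpha$ are thus orthonormal coordinates on the traceless matrices. They do not depend on $\mub$, and moving the three lines by $\mathrm{SL}_2$ rotates them by an arbitrary element of $\mathrm{SO}_3$. Write $\mu_\alpha^\pm=m_\alpha\pm\delta_\alpha$ and $\nu_r=\sum\pi_\alpha m_\alpha\lambda_\alpha^r$. Then
\begin{equation}\label{quad}
\begin{split}
\tfrac12\trace(SN[S])={}&\Big(\nu_2-\frac{\nu_1^2}{\nu_0}\Big)s^2+\sum_\alpha\pi_\alpha m_\alpha\theta_\alpha^2\\
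&+2s\sum_\alpha\pi_\alpha\delta_\alpha\Big(\lambda_\alpha-\frac{\nu_1}{\nu_0}\Big)\theta_\alpha-\frac1{\nu_0}\Big(\sum_\alpha\pi_\alpha\delta_\alpha\theta_\alpha\Big)^2 .
\end{split}
\end{equation}
We differentiate this form with respect to the data, at a point with $\delta=0$, distinct $m_\alpha$ and generic $\lambda_\alpha$.
\begin{itemize}
\item Rotations give the three forms $\theta_\alpha\theta_\beta$ with $\alpha\ne\beta$.
\item The $\delta_\alpha$ give the three forms $s\theta_\alpha$, because $\nu_1-\lambda_1\nu_0=(m_2-m_3)/(\lambda_2-\lambda_3)\neq0$, and cyclically.
\item Modulo rotations, the $\lambda_\alpha$ give $s^2$. Indeed
\[
\nu_2-\frac{\nu_1^2}{\nu_0}=-\frac{\pi_1m_2m_3+\pi_2m_3m_1+\pi_3m_1m_2}{\pi_1m_1+\pi_2m_2+\pi_3m_3}
\]
is not constant in the $\lambda_\alpha$: it tends to $m_3$ as $\lambda_1\to\lambda_2$, and to $m_1$ as $\lambda_2\to\lambda_3$.
\item Modulo $s^2$, the $m_\alpha$ give the three forms $\theta_\alpha^2$.
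\end{itemize}
The differential therefore has rank 10. By Step 1, the operators of admissible data contain a dense Zariski open set $\mathcal U$ of self-adjoint operators. Replacing $\mub$ by $\mub+t\one$ preserves admissibility and replaces $N$ by $N+t\,\mathrm{id}$, so we may take $\mathcal U$ invariant under these shifts. Since $K$ is arbitrary in (\ref{N}), the first claim follows.

\emph{Step 3: the family (\ref{embed}).} It suffices to show that $N+t\,\mathrm{id}$ takes a Zariski dense set of values as $t$, $\iota$ and the eight parameters vary, with $\tilde c=c$. Its quadratic form is
\[
t\trace S^2+\iota^{-1}(\trace BS)^2+8h\,T_{ijlm}(\Gamma^{-1}S)_{mi}(\Gamma^{-1}S)_{jl}.
\]
Differentiate at $T=0$, $R=0$, where $\Gamma=\omega$ and $B=1$. The variables $t$ and $\iota$ give $s^2$ and the determinant of the traceless part of $S$. Since $B=1+2hR\omega^{-1}+O(R^2)$ and $R\omega^{-1}$ runs over the traceless matrices, $R$ gives all the forms $s\theta_\alpha$.

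Finally, the totally symmetric tensor $T$ gives quadratic forms in the symmetric part of $\omega^{-1}S$, that is, in the traceless part of $S$. At $\omega^{-1}S=vv^{\mathsf T}$ such a form is $8h\,T_{ijlm}v_iv_jv_lv_m$, whereas the determinant vanishes. So $T$ contributes five further independent forms, and the rank is $2+3+5=10$.
\end{proof}

\subsection{The spectral curves}

Fix admissible data. Let $\Sigma$ be the blow-up of $\PP^1\times\PP^1$ at the points (\ref{seven}), and let $E\subset\Sigma$ be the strict transform of a smooth biquadratic curve through them. Then $E$ is an elliptic curve in the anticanonical class, and $E^2=1$. The linear system $|kE|$ consists of the curves of bidegree $(2k,2k)$ with multiplicity at least $k$ at the seven points.

\medskip\noindent For $r\ge1$ the bundle $\cO_E(rE)$ has degree $r$. We apply induction, starting from $H^1(\Sigma,\cO)=0$, to
\[
0\to\cO((r-1)E)\to\cO(rE)\to\cO_E(rE)\to0 .
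\]
This shows that $H^1(\cO(rE))=0$, that restriction of sections to $E$ is onto, and that
\begin{equation}\label{dim}
\dim H^0(\cO(rE))=1+r(r+1)/2 .
\end{equation}
For $k\ge2$ it follows that $|kE|$ has no base points, so its general member is smooth by Bertini's theorem. For $k=1$ the general member is smooth because $E$ is. The members are connected, because $H^1(\cO(-kE))$ is dual to $H^1(\cO((k-1)E))=0$. By adjunction the smooth members have genus
\[
g=k(k-1)/2+1 .
\]

\noindent Let $C\ne E$ be a smooth member. Let $A_\lambda$ and $A_\mu$ be the divisors of poles of $\lambda$ and $\mu$ on $C$, each of degree $2k$. The exceptional curves cut out divisors $Z_\alpha^\pm$ and $Z_\infty$ of degree $k$. The divisor of zeros of $\lambda-\lambda_\alpha$ contains $Z_\alpha^++Z_\alpha^-$, and so equals it. Moreover $\mu-\mu_\alpha^\pm$ vanishes on $Z^\pm_\alpha$, and $Z_\infty$ is contained in both $A_\lambda$ and $A_\mu$.

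\medskip\noindent Let $\cP$ be the relative Picard variety of pairs $(C,L)$, with $C$ as above and $L$ a line bundle of degree $g-1+2k$ on $C$. It is irreducible, and
\[
\dim\cP=k(k+1)/2+g=k^2+1 .
\]
We write $\hat L=L(A_\lambda-A_\mu)$.

\medskip\noindent Call $L$ \emph{regular} if $L(-A_\lambda)$ and the three bundles $L(-Z_\alpha^+-Z_\beta^+)$, $\alpha<\beta$, have no non-zero sections. These bundles have degree $g-1$, so this is a dense open condition. For regular $L$, the bundle $(\lambda_*L)(-1)$ on $\PP^1$ has no cohomology, so $\lambda_*L$ is trivial of rank $2k$. Hence a basis $\psi$ of $H^0(L)$, written as a column, has these properties:
\begin{enumerate}
\item[(a)] it generates $L$, and restricts to a basis of sections on every fibre of $\lambda$;
\item[(b)] it is a basis over $\C(\lambda)$ of the rational sections of $L$;
\item[(c)] $\psi$ and $\lambda\psi$ together form a basis of $H^0(L(A_\lambda))$.
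\end{enumerate}

\noindent By (a), the spaces $V_\alpha=H^0(L(-Z_\alpha^+))$ have dimension $k$. By regularity they are pairwise complementary. Let $\xi_\alpha$ be a covector with kernel $\ell_\alpha$. Call $\psi$ \emph{adapted} if the $k$ entries of $\xi_\alpha\psi$ form a basis of $V_\alpha$ for each $\alpha$. Any basis of $V_3$ is $\xi_3\psi$ for exactly one adapted $\psi$, as one sees by splitting it along $V_1\oplus V_2$. So adapted bases form a single free $\GL_k$-orbit.

\medskip\noindent Let $\tilde\cP$ be the variety of isomorphism classes of $(C,L,\psi,\hat\psi)$, where $L$ and $\hat L$ are regular and $\psi,\hat\psi$ are adapted bases for them. The group $\cG$ changes the two bases, and a common scalar factor is an isomorphism. Thus $\tilde\cP/\cG$ is a dense open subset of $\cP$, and $\tilde\cP$ is irreducible of dimension
\[
(k^2+1)+(2k^2-1)=3k^2 .
\]
Let $\cS$ be the variety of $2k\times2k$ matrices of rank at most $k$. It is also irreducible of dimension $3k^2$, and $\cG$ acts on it by $S\mapsto g_1Sg_0^{-1}$.

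\begin{lemma}\label{spec}
There is an injective, birational, $\cG$-equivariant morphism $\tilde\cP\to\cS$ with the following property. If $S$ is the image of $(C,L,\psi,\hat\psi)$, then its pair $(P,Q)$ satisfies
\begin{equation}\label{lin}
\hat\psi=P(\lambda)\psi,\qquad\mu\hat\psi=Q(\lambda)\psi,
\end{equation}
and $C$ has the equation $\det(Q(\lambda)-\mu P(\lambda))=0$.
\end{lemma}

\begin{proof}
The entries of $\hat\psi$ and of $\mu\hat\psi$ are sections of $L(A_\lambda)$. By (c), equation (\ref{lin}) defines matrices $P,Q$ that are affine in $\lambda$. We check (\ref{tri}).

Near $Z^\pm_\alpha$ the bundles $L$ and $\hat L$ coincide. Since $\xi_\alpha\hat\psi$ vanishes on $Z_\alpha^+$, the entries of $\xi_\alpha P(\lambda_\alpha)\psi$ and of $\xi_\alpha Q(\lambda_\alpha)\psi$ lie in $V_\alpha$. Hence
\[
\xi_\alpha P(\lambda_\alpha)=P_\alpha\,\xi_\alpha,\qquad\xi_\alpha Q(\lambda_\alpha)=Q_\alpha\,\xi_\alpha
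\]
for some $k\times k$ matrices $P_\alpha,Q_\alpha$. In particular $\ell_\alpha\otimes\C^k$ is preserved.

Now restrict the identity $(Q-\mu P)\psi=0$. On $Z_\alpha^+$, the components of $\psi$ along a basis of $H^0(Z_\alpha^+,L)$ lie in $\ell_\alpha\otimes\C^k$, and by (a) they span it. So $Q(\lambda_\alpha)=\mu_\alpha^+P(\lambda_\alpha)$ on that subspace. On $Z_\alpha^-$ we obtain $(Q_\alpha-\mu_\alpha^-P_\alpha)\xi_\alpha\psi=0$. By (a), the entries of $\xi_\alpha\psi$ are independent there, so $Q_\alpha=\mu_\alpha^-P_\alpha$. This proves (\ref{tri}). Thus $(P,Q)$ is the pair belonging to $S=P_\infty$.

Next, $S\psi=\hat\psi/\lambda-P_0\psi/\lambda$. As sections of $L$, both terms vanish on $Z_\infty$, because $Z_\infty$ lies in both $A_\mu$ and $A_\lambda$. By (a), the sections vanishing on $Z_\infty$ form a space of dimension $k$. So $S$ has rank at most $k$. We have defined a morphism $\tilde\cP\to\cS$, and it is clearly equivariant.

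By (b), applied to $L$ and to $\hat L$, the matrix $P$ is invertible over $\C(\lambda)$. So $\det(Q-\mu P)$ is a non-zero polynomial of bidegree at most $(2k,2k)$. It vanishes on the image of $C$, which is irreducible of bidegree $(2k,2k)$, and therefore it is the equation of $C$. Hence $S$ determines $C$, and $\mu$ is a simple eigenvalue of $P^{-1}Q$ over the function field of $C$. The eigenvector $\psi$ is determined up to a rational factor. Since $\psi$ generates $L$, this determines $(L,\psi)$ up to isomorphism, and then $\hat\psi=P\psi$.

The morphism is thus injective. In characteristic zero, an injective morphism between irreducible varieties of the same dimension is birational.
\end{proof}

\subsection{A Poisson bracket}

\begin{lemma}\label{poisson}
The variety $\cP$ carries a rational Poisson bracket of rank $2g$ that is preserved by $(C,L)\mapsto(C,\hat L)$. All functions of $C$ are in involution, and $k-1$ independent ones are Casimirs.
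\end{lemma}

\begin{proof}
Let $\varepsilon(\lambda,\mu)=0$ be the equation of $E$, and put $\Omega=d\lambda\wedge d\mu/\varepsilon$. The divisor $C\cap E$ moves in a complete linear series of dimension $k-1$ on $E$. Coordinates on that series will be the Casimirs. The curves with a fixed divisor $C\cap E$ are given by
\[
F=F_0+\varepsilon\sum_{r=1}^g\eta_rG_r=0,
\]
where the $\eta_r$ are free and $G_1,\dots,G_g$ is a basis of $H^0(\cO((k-1)E))$, cf.\ (\ref{dim}). Since $H^0(\cO(-E))=H^1(\cO(-E))=0$, adjunction shows that the forms $\phi_r=G_r\,d\lambda/F_\mu$ are a basis of holomorphic differentials on $C$.

Away from finitely many points, write $C$ as $\mu=\mu(\lambda,\eta)$. Then $\phi_r=f_r\,d\lambda$ with $f_r=-\varepsilon^{-1}\partial\mu/\partial\eta_r$. It follows that $\partial f_r/\partial\eta_{r'}$ is symmetric in $r,r'$, and that $\sum d\eta_r\wedge f_r\,d\lambda=\Omega$. Let $\zeta$ be a moving 1-chain on $C$ with boundary $\sum_v c_vw_v$, where $c_v\in\mathbb Z$ and the points $w_v$ depend holomorphically on $\eta$ and possibly on further parameters. Differentiating under the integral sign, only the end-point terms survive, and we obtain
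\begin{equation}\label{stokes}
\sum_r d\eta_r\wedge d\int_\zeta\phi_r=\sum_v c_v\,w_v^*\Omega .
\end{equation}
An end-point that stays on a fixed curve of $\Sigma$ contributes nothing to the right-hand side.

Replace $A_\lambda$ and $A_\mu$ by the equivalent divisors cut out by a general vertical and a general horizontal line, both fixed. Let $D$ be a divisor of $L$. Choose $\zeta$ with boundary $2kD-(\deg L)A_\lambda$, and put
\[
u_r=\frac1{2k}\int_\zeta\phi_r,\qquad\varpi=\sum_rd\eta_r\wedge du_r .
\]
By the theorems of Abel and Jacobi, $(\eta,u)$ are local coordinates on each level set of the Casimirs in $\cP$, and $u$ is defined up to periods divided by $2k$. By (\ref{stokes}), periods do not affect $\varpi$. So $\varpi$ is a well-defined holomorphic symplectic form on each level set, and the $\eta_r$ are in involution. Replacing $L$ by $\hat L$ adds to $u$ the integrals over a chain with boundary $A_\lambda-A_\mu$. Its end-points lie on fixed lines, so by (\ref{stokes}) the form $\varpi$ is unchanged.

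It remains to show that the bracket is rational. The map $(C;w_1,\dots,w_{\deg L})\mapsto(C,\cO(\sum w_v))$ is dominant, because $\deg L\ge g$. By (\ref{stokes}) it pulls $\varpi$ back to $\sum w_v^*\Omega$. This is a rational form, and it does not depend on the choice of $F_0$ or the $G_r$. Restricting to a subvariety that is generically finite over $\cP$, and taking the trace, shows that $\varpi$ is a rational relative form over the space of Casimirs. Its inverse is the required bracket.
\end{proof}

\subsection{Integrability}

By $\cM_\iota/\cG$ we mean a variety whose function field is the field of $\cG$-invariant rational functions on $\cM_\iota$.

\begin{theorem}
Let $k\ge1$ and $g=k(k-1)/2+1$. For generic values of the 14 parameters and of $\iota$, the map (\ref{Phi}) on $\cM_\iota$ has the Lax representation (\ref{laxeq}). It descends to a birational map of $\cM_\iota/\cG$, which has dimension $k^2+1$, and the reduced map has the following properties over $\C$.
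\begin{enumerate}
\item The ratios of the coefficients of $\det(Q(\lambda)-\mu P(\lambda))$ are integrals, and $k(k+1)/2$ of them are functionally independent.
\item Their generic common level set is birational to the Jacobian of a smooth curve of genus $g$, on which the map is translation by the class of $A_\lambda-A_\mu$.
\item The map preserves a rational Poisson bracket of rank $2g$, for which these integrals are in involution.
\end{enumerate}
In particular the reduced map is Liouville integrable. The same holds for the second iterate of the recurrence (\ref{rec}), for generic $\iota$ and generic values of its nine parameters, or of the original eight parameters with $\tilde c=c$.
\end{theorem}

\begin{proof}
In each case Lemma \ref{generic} shows that $N$ is the operator of admissible data. Lemmas \ref{basic} and \ref{lax} then give (\ref{laxeq}).

We next identify the quotient. Let $\cS_\iota$ be the set of $S\in\cS$ with $\btr(BS)=\iota$. A matrix of rank $k$ in $\cS_\iota$ factorises as $yx$, uniquely up to the element $g_1$ in (\ref{scale}). So $\cM_\iota/\cG$ is birational to the quotient of $\cS_\iota$ by conjugation with $\GL_k$. Under the action of $\cG$ on $\cS$ we have $\btr(Bg_1Sg_0^{-1})=g_1\btr(BS)g_0^{-1}$. Hence every orbit in the dense open set where $\btr(BS)$ is invertible meets $\cS_\iota$ in exactly one conjugacy class. Together with Lemma \ref{spec}, this gives birational equivalences
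\[
\cM_\iota/\cG\;\sim\;\cS/\cG\;\sim\;\tilde\cP/\cG\;\sim\;\cP .
\]

Take a generic point of $\cM_\iota$. Since $\Phi$ is birational on $\cM_\iota$, both $S$ and $S'$ lie in the image of $\tilde\cP$. Let them correspond to $(C,L,\psi,\hat\psi)$ and $(C',L',\psi',\hat\psi')$. By (\ref{laxeq}) and (\ref{lin}), on $C$ we have
\[
(Q'-\mu P')\hat\psi=(Q'-\mu P')P\psi=P'(Q-\mu P)\psi=0 .
\]
So $\det(Q'-\mu P')$ vanishes on $C$, and $C'=C$. The kernel of $Q'-\mu P'$ over the function field of $C$ is one-dimensional, so $\psi'$ is a rational multiple of $\hat\psi$. These two columns generate $L'$ and $\hat L$, and therefore $L'\cong\hat L$. The reduced map is thus
\[
(C,L)\mapsto\big(C,\,L(A_\lambda-A_\mu)\big).
\]

The ratios in (i) are the coordinates of $C$ in $|kE|$, which has dimension $k(k+1)/2$. This proves (i) and (ii), and Lemma \ref{poisson} gives (iii). There are $k-1$ Casimirs and $g$ further commuting integrals on a space of dimension $2g+k-1=k^2+1$, which is Liouville integrability.
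\end{proof}

\end{document}
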